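\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate,booktabs}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\0}{\varnothing}
\newcommand{\power}{\mathscr{P}}
\newcommand{\Uf}{\mathrm{Uf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dia}[1]{\langle{#1}\rangle}
\newcommand{\bx}[1]{[{#1}]}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\cont}{2^{\aleph_0}}

\title{Canonicity, Chains, and the Failure of\\ the Countable Frame Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

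\begin{document}
\maketitle

\begin{abstract}
  We show that a canonical modal logic need not be determined by its countable frames.
  There is a consistent, finitely axiomatizable, canonical tense logic
  all of whose Kripke frames, and even neighborhood frames, have at least $\cont$ worlds.
  This bound is the largest possible.
  We also construct a finitely axiomatizable canonical unimodal logic,
  a canonical extension of $\mathbf{S4}$, and a canonical intermediate logic,
  none of which is determined by Kripke frames with fewer than $\cont$ worlds.
  Many cardinal characteristics of the continuum occur
  as the least size of a frame for a canonical logic.
  The proofs rest on the canonicity of a modal form of the hypothesis of Zorn's Lemma.
\end{abstract}

\section{Introduction}

A normal modal logic is \emph{canonical} if it is valid in its canonical frames.
Proving canonicity is the standard way to prove Kripke completeness,
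and it yields a determining frame with at most $\cont$ worlds.
For the familiar canonical logics, much smaller frames suffice.
These logics are \emph{elementarily determined},
that is, sound and complete for a class of frames defined by a first-order theory.
By the L\"owenheim-Skolem theorem, they therefore have the
\emph{countable frame property}~\cite{BGL}:
each non-theorem fails in a countable frame for the logic.

Fine~\cite{Fine75} proved that all elementarily determined logics are canonical
and asked about the converse.
Goldblatt, Hodkinson, and Venema~\cite{GHV04,GHV03} refuted the converse
by using graphs of large girth and large chromatic number.
The resulting logics have the finite model property,
so they leave a weaker form of the converse standing:
does every canonical logic have the countable frame property?
In other words, does the L\"owenheim-Skolem theorem hold for canonical logics,
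even when there is no first-order theory to apply it to?
To our knowledge, this question has not been settled before.

In this article, we answer it in the negative.
We give a finite list of axioms for a consistent canonical logic
that has no frame at all with fewer than $\cont$ worlds (Theorem~\ref{thm:main}).
The logic can be taken to be a tense logic,
and the bound holds for neighborhood frames as well.
A consistent unimodal logic always has a one-world frame,
but there is a finitely axiomatizable canonical one with a non-theorem
that fails only in frames of size at least $\cont$ (Theorem~\ref{thm:uni}).
Giving up finite axiomatizability, we obtain the same conclusion about Kripke frames
for an extension of $\mathbf{S4}$ and for an intermediate logic (Theorem~\ref{thm:int}).
Finally, we realize a family of covering numbers as least sizes of frames (Theorem~\ref{thm:cov}).
It follows that, consistently, these least sizes take continuum many different values.

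All the examples use one axiom, which says of a partial order that every chain has an upper bound.
This is a second-order condition,
and it forces a binary tree to have a point above each of its $\cont$ branches.
Our main lemma states that the condition is nevertheless canonical,
once it is written with modalities for incomparability and for the failure to be an upper bound.

Logics that need large frames have been known since Thomason~\cite{Thomason75}.
Kracht~\cite{Kracht} studied them by means of the \emph{Kuznetsov index},
which for a complete logic is the least $\kappa$ such that frames of size at most $\kappa$ determine it.
The index can be very large in general, but for a canonical logic it is at most $\cont$.
Our results show that this upper bound is attained.
They also show that the converse of Fine's theorem cannot be restored
by passing from first-order logic to a stronger language
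with the downward L\"owenheim-Skolem property (Corollary~\ref{cor:LS}).
The first-order case of that corollary gives, as a by-product,
the finitely axiomatizable counterexample asked for in \cite[Problem 4.2]{GHV04}
(see also \cite[\S~5]{Takahashi}).
Nedeljkovi\'c~\cite{Ned} has recently separated canonicity over countably many variables
from canonicity over arbitrarily many.
Our logics are canonical in the stronger sense.

We proceed as follows.
\S~\ref{sec:prelim} fixes notation and lists the known results that we use.
\S~\ref{sec:chains} introduces the chain axiom and a family of frames for it.
\S~\ref{sec:main} contains the proof of the main lemma,
and \S~\ref{sec:appl} derives the theorems from it.
\S~\ref{sec:open} collects some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Languages and frames}

Our terminology is that of \cite{BdRV,CZ}.
A modal language has finitely many unary diamonds $\dia R$, with dual boxes $\bx R$.
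In the unimodal language we write $\Diamond$ and $\Box$.
All modal logics are normal.
A \emph{frame} is a Kripke frame:
a nonempty set with a binary relation $R$ for each diamond $\dia R$.
We put $R[x]=\{y\mid xRy\}$.
A \emph{frame for} a logic is a frame that validates it.
A class of frames \emph{determines} the logic consisting of the formulas valid in all its members.

\begin{definition}
  The \emph{converse axioms} for diamonds $\dia R$ and $\dia{R'}$ are
  $p\to\bx R\dia{R'}p$ and $p\to\bx{R'}\dia Rp$.
  A \emph{tense logic} is a logic with two diamonds $\Diamond$ and $\Diamond^{-}$
  that contains their converse axioms.
\end{definition}

The G\"odel translation $\Tr$ of intuitionistic formulas commutes with $\bot$, $\wedge$, and $\vee$,
and it satisfies $\Tr(p)=\Box p$ and $\Tr(\phi\to\psi)=\Box(\Tr(\phi)\to\Tr(\psi))$.
A preorder validates $\phi$ intuitionistically if and only if it validates $\Tr(\phi)$.
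If $M\supseteq\mathbf{S4}$ is a consistent logic,
then $\rho M=\{\phi\mid\Tr(\phi)\in M\}$ is an intermediate logic.
We call a unimodal formula \emph{boxed}
if every occurrence of a variable in it is immediately preceded by $\Box$.
The next fact is well known.

\begin{lemma}\label{lem:boxed}
  For each boxed formula $\psi$ there is an intuitionistic formula $\psi^\circ$
  such that $\Box\psi\leftrightarrow\Tr(\psi^\circ)\in\mathbf{S4}$.
\end{lemma}
\begin{proof}
  Suppose first that $\psi$ is a Boolean combination of translations.
  Its conjunctive normal form can be written as $\bigwedge_k(\Tr(\phi_k)\to\Tr(\phi'_k))$,
  so $\Box\psi$ is equivalent to $\Tr(\bigwedge_k(\phi_k\to\phi'_k))$.
  It now follows by induction that every boxed formula is equivalent in $\mathbf{S4}$
  to a Boolean combination of translations.
\end{proof}

\subsection{Algebras and canonicity}

A \emph{modal algebra} is a Boolean algebra with an operation $\dia R$
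preserving finite joins for each diamond of the language.
The complex algebra of a frame $F$ is denoted $F^+$.
We identify a \emph{neighborhood frame} for a normal logic, with set of worlds $W$,
with a modal algebra on $\power(W)$ that validates the logic.

\begin{lemma}\label{lem:nbhd}
  Suppose that every diamond occurs in a pair whose converse axioms belong to the logic $L$.
  Then every neighborhood frame for $L$ is the complex algebra of a Kripke frame on the same set.
\end{lemma}
\begin{proof}
  The converse axioms make $\dia R$ left adjoint to $\bx{R'}$.
  Hence $\dia R$ preserves arbitrary unions and is induced by the relation $x\in\dia R\{y\}$.
\end{proof}

\begin{definition}
  Let $A$ be a modal algebra.
  \begin{enumerate}[(i)]
  \item The \emph{ultrafilter frame} $\Uf(A)$ consists of the ultrafilters of $A$,
    where $uRv$ holds if and only if $\dia Ra\in u$ for all $a\in v$.
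    Equivalently, $uRv$ holds if and only if $\bx Ra\in u$ implies $a\in v$.
  \item The \emph{canonical extension} of $A$ is $A^\sigma=\Uf(A)^+$.
  \item A modal logic is \emph{canonical} if $\Uf(A)$ validates it whenever $A$ does.
    An intermediate logic is \emph{canonical} if the poset of prime filters
    of a Heyting algebra validates it whenever the algebra does.
  \end{enumerate}
\end{definition}

The sets $\widehat a=\{u\mid a\in u\}$ form a clopen base of a compact topology on $\Uf(A)$,
and each $R[u]$ is closed in it.

\begin{proposition}[{see \cite[Chapters 3--5]{BdRV}}]\label{prop:standard}
  Let $A$ be a modal algebra and $u\in\Uf(A)$.
  \begin{enumerate}[(i)]
  \item\label{it:exist} If $\dia Ra\in u$, then some $v\in R[u]$ contains $a$.
    A variable-free formula is true at $u$ if and only if its value in $A$ belongs to $u$.
  \item\label{it:sahl} A Sahlqvist formula or variable-free formula that is valid in $A$
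    is valid in $\Uf(A)$.
  \item\label{it:HS} If $B$ is a subalgebra or a homomorphic image of $A$,
    then $B^\sigma$ is, up to isomorphism, a subalgebra or a homomorphic image of $A^\sigma$, respectively.
  \end{enumerate}
\end{proposition}

\begin{proposition}[{Fine~\cite{Fine75}; see \cite[3.6.7]{Goldblatt89} for several modalities}]\label{prop:fine}
  Every elementarily determined modal logic is canonical.
\end{proposition}

We also need two standard ways of passing from one canonical logic to another.

\begin{lemma}\label{lem:fragment}
  \mbox{}
  \begin{enumerate}[(i)]
  \item Let $\Lambda$ be a canonical logic and $\Diamond$ one of its diamonds.
    The set $M$ of theorems of $\Lambda$ that involve no other diamond is a canonical logic.
  \item If $M\supseteq\mathbf{S4}$ is consistent and canonical, then $\rho M$ is canonical.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), let $B$ and $A$ be the Lindenbaum algebras of $M$ and $\Lambda$
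  over the same infinite set of variables.
  Then $B$ embeds in the $\Diamond$-reduct of $A$,
  so $B^\sigma$ embeds in that of $A^\sigma$ and validates $M$.
  Every algebra for $M$ is a homomorphic image of such a $B$,
  and Proposition~\ref{prop:standard}(\ref{it:HS}) applies.

  For (ii), let $H$ and $B$ be the Lindenbaum algebras of $\rho M$ and $M$
  over the same infinite set of variables.
  The translation identifies $H$ with a Heyting subalgebra of the algebra of open elements of $B$.
  By duality \cite[Chapter 8]{CZ}, the map $u\mapsto u\cap H$ is a bounded morphism
  from $\Uf(B)$ onto the poset of prime filters of $H$.
  That poset therefore validates $M$, and hence $\rho M$.
  Every Heyting algebra for $\rho M$ is a homomorphic image of such an $H$,
  so its poset of prime filters is isomorphic to a generated subframe of that of $H$.
\end{proof}

\section{Chains in Kripke frames}\label{sec:chains}

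In this section, we express the existence of upper bounds of chains by a modal formula.
The language contains the diamonds $\dia U$, $\dia\le$, $\dia E$, and $\dia S$, and possibly others.
In the intended frames, $U$ is the universal relation, $\le$ is an order,
$xEy$ says that $x$ and $y$ are incomparable, and $wSx$ says that $w$ is not above $x$.
In an arbitrary frame these are just four binary relations.

\begin{definition}
  The \emph{basic axioms} are the formulas in Table~\ref{tab:basic}.
  The \emph{chain axiom} is
  \[
    \Ch(p):\qquad \bx U(p\to\bx E\neg p)\to\dia U\bx S\neg p.
  \]
  A set $X$ of worlds is \emph{independent} if there are no $x,y\in X$, equal or not, with $xEy$.
  A world $w$ \emph{avoids} $X$ if $S[w]\cap X=\0$.
\end{definition}

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{lll}\toprule
    & Axiom & Frame condition\\\midrule
    (B1) & $\dia\le\dia\le p\to\dia\le p$ & if $x\le y\le z$, then $x\le z$\\
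    (B2) & $\dia Up\wedge\dia Uq\to$ & if $x,y\in U[r]$, then\\
    & $\quad\dia U\bigl((p\wedge\dia\le q)\vee(q\wedge\dia\le p)\vee(p\wedge\dia Eq)\bigr)$
      & \quad $x\le y$ or $y\le x$ or $xEy$\\
    (B3) & $\dia S\dia\le p\to\dia Sp$ & if $wSx$ and $x\le y$, then $wSy$\\
    (B4) & $\dia U\dia Sp\to\dia Up$ & if $w\in U[r]$, then $S[w]\subseteq U[r]$\\\bottomrule
  \end{tabular}
  \caption{The basic axioms, all of them Sahlqvist formulas, and their correspondents}
  \label{tab:basic}
\end{table}

\begin{lemma}\label{lem:corr}
  For a frame satisfying (B4), the following are equivalent.
  \begin{enumerate}[(i)]
  \item The frame validates $\Ch$.
  \item For every world $r$, each independent set is avoided by some $w\in U[r]$.
  \item For every world $r$, each independent subset of $U[r]$ is avoided by some $w\in U[r]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  To get (ii) from (i), interpret $p$ as the given set. Clearly (ii) implies (iii).
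  Assume (iii), and let the antecedent of $\Ch$ be true at $r$ when $p$ is interpreted as $Y$.
  Then $Y\cap U[r]$ is independent, so some $w\in U[r]$ avoids it.
  By (B4), $w$ avoids $Y$.
\end{proof}

\begin{example}\label{exa:general}
  Let $W$ be a nonempty set, and let $(T,\le)$ be a poset with $T\subseteq W$.
  For each $w\in W$, let $I_w$ be a possibly empty downset of $T$.
  Put $U=W\times W$ and
  \begin{align*}
    xEy &\iff \text{$x$ and $y$ are not comparable elements of $T$},\\
    wSx &\iff x\notin I_w.
  \end{align*}
  The frame $(W,U,\le,E,S)$ satisfies (B1)--(B4);
  condition (B3) holds because each $I_w$ is a downset.
  The independent sets are exactly the chains of $T$,
  and $w$ avoids $X$ if and only if $X\subseteq I_w$.
  Hence the frame validates $\Ch$ if and only if every chain of $T$ is contained in some $I_w$.
\end{example}

\begin{example}\label{exa:zorn}
  In Example~\ref{exa:general}, take $W=T$ and $I_w=\{x\mid x\le w\}$.
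  The resulting frame validates $\Ch$ if and only if every chain of $T$ has an upper bound.
\end{example}

\section{Proof of the main lemma}\label{sec:main}

\begin{lemma}\label{lem:main}
  If a modal algebra $A$ validates (B1)--(B4) and $\Ch$, then so does $\Uf(A)$.
  Consequently, adding $\Ch$ to a canonical logic that contains (B1)--(B4) gives a canonical logic.
\end{lemma}

We first describe the plan.
The algebra gives us the chain axiom only for clopen sets,
whereas an independent set $X$ of ultrafilters is arbitrary,
and its closure need not be independent.
However, each single member of $X$ has an independent clopen neighborhood and can thus be avoided.
This settles the case in which $X$ has a greatest element.
In the other case, each member of $X$ has a whole neighborhood lying below another member of $X$.
Avoiding a clopen set is a closed condition, so compactness finishes the argument.

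\begin{proof}
  By Proposition~\ref{prop:standard}(\ref{it:sahl}), the frame $\Uf(A)$ satisfies (B1)--(B4).
  Let $r\in\Uf(A)$, and let $X\subseteq U[r]$ be independent.
  By Lemma~\ref{lem:corr}, it suffices to find a member of $U[r]$ that avoids $X$.
  Evaluating $\Ch$ at $p=0$ gives $\dia U1=1$, so $U[r]$ is nonempty.
  We may therefore assume that $X\neq\0$.
  By (B2) and independence, any two members of $X$, equal or not, are comparable under $\le$.
  By (B1), every finite subset of $X$ then has an upper bound in $X$.

  \paragraph*{Avoiding the worlds below one member.}
  We claim that
  \begin{equation}\label{eq:one}
    \text{for each $y\in X$, some $w\in U[r]$ avoids $\{z\mid z\le y\}$.}
  \end{equation}
  Since $yEy$ fails, there is $b\in y$ with $\dia Eb\notin y$.
  Put $a=b\wedge\neg\dia Eb$.
  Then $a\in y$, and $a\wedge\dia Ea=0$ because $\dia Ea$ lies below $\dia Eb$ in $A$.
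  Thus the antecedent of $\Ch$ has value $1$ at $p=a$, and so $\dia U\bx S\neg a=1$.
  By Proposition~\ref{prop:standard}(\ref{it:exist}), some $w\in U[r]$ contains $\bx S\neg a$.
  As $a\in y$, we do not have $wSy$.
  By (B3), we do not have $wSz$ for any $z\le y$. This proves (\ref{eq:one}).

  If some $y\in X$ satisfies $x\le y$ for all $x\in X$, we are done by (\ref{eq:one}).
  Assume from now on that there is no such $y$.

  \paragraph*{Finding neighborhoods.}
  Let $x\in X$. By our assumption, there is $y_x\in X$ for which $y_x\le x$ fails.
  By independence, $y_xEx$ fails as well.
  Hence there are $b,b'\in x$ with $\dia\le b\notin y_x$ and $\dia Eb'\notin y_x$.
  Put $a_x=b\wedge b'$, so that $a_x\in x$.
  If an ultrafilter $z$ contains $a_x$, then neither $y_x\le z$ nor $y_xEz$ holds.
  Applying (B2) to $y_x$ and $z$, we obtain
  \begin{equation}\label{eq:two}
    z\le y_x\quad\text{for all } z\in\widehat{a_x}\cap U[r].
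  \end{equation}

  \paragraph*{Compactness.}
  For $x\in X$, consider the closed set
  \[
    C_x=\{w\in U[r]\mid \dia Sa_x\notin w\}.
  \]
  Given $x_1,\dots,x_n\in X$, let $y\in X$ be an upper bound of $y_{x_1},\dots,y_{x_n}$,
  and take $w$ for this $y$ as in (\ref{eq:one}).
  Suppose that $\dia Sa_{x_i}\in w$ for some $i$.
  Then some $z\in S[w]$ contains $a_{x_i}$, and $z\in U[r]$ by (B4).
  By (\ref{eq:two}) we have $z\le y_{x_i}\le y$, so $z\le y$, contrary to the choice of $w$.
  Thus $w\in C_{x_1}\cap\dots\cap C_{x_n}$.

  By compactness, there is $w\in\bigcap_{x\in X}C_x$.
  For each $x\in X$ we have $a_x\in x$ and $\dia Sa_x\notin w$, so $wSx$ fails.
  Hence $w\in U[r]$ avoids $X$.
\end{proof}

\begin{remark}
  The algebra's chain axiom is used only to establish first-order facts about $\Uf(A)$:
  that $U[r]\neq\0$, and that every $E$-irreflexive member of $U[r]$ is avoided by a member of $U[r]$.
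  These facts do not imply $\Ch$ without compactness.
  They hold, for instance, in the frame that Example~\ref{exa:zorn} associates with the tree $2^{<\omega}$.
\end{remark}

\section{Applications of the main lemma}\label{sec:appl}

\subsection{A canonical logic with no small frames}

Let $F_0$ be the frame that Example~\ref{exa:zorn} associates with
the set $2^{\le\omega}$ of finite and infinite binary words under the prefix order.
We expand it by relations $D_0$ and $D_1$, where $xD_iy$ means $x=i^\frown y$,
and then by the converses of all six relations.

\begin{definition}
  The logic $L_0$, in the language of $F_0$, is axiomatized by
  (B1)--(B4), $\Ch$, the formulas in Table~\ref{tab:words},
  and the converse axioms for the six pairs of diamonds.
\end{definition}

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{lll}\toprule
    & Axiom & Frame condition\\\midrule
    (W1) & $\dia Up\wedge\dia Uq\to$ & if $w,x\in U[r]$, then $wSx$ or $x\le w$\\
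    & $\quad\dia U\bigl((p\wedge\dia Sq)\vee(q\wedge\dia\le p)\bigr)$ & \\
    (W2) & $p\to\bx E\dia Ep$ & $E$ is symmetric\\
    (W3) & $\dia U\bx E\bot$ & each $U[r]$ contains an $x$ with $E[x]=\0$\\
    (W4) & $\dia Up\to\dia U\dia{D_i}p$ & if $y\in U[r]$, then $xD_iy$ for some $x\in U[r]$\\
    (W5) & $\dia{D_i}p\to\bx{D_i}p\wedge\bx{D_{1-i}}\bot$ & if $xD_iy$ and $xD_jz$, then $i=j$ and $y=z$\\
    (W6) & $\dia{D_i}\bx Ep\to\bx E\bx{D_i}p$ & if $xD_iy$, $x'D_iy'$, and $xEx'$, then $yEy'$\\
    (W7) & $\dia{D_i}\bx\le p\to\bx\le\dia{D_i}p$ & if $xD_iy$ and $x\le w$, then $y\le v$ for some $v\in D_i[w]$\\\bottomrule
  \end{tabular}
  \caption{Sahlqvist axioms for binary words, where $i,j\in\{0,1\}$}
  \label{tab:words}
\end{table}

\begin{theorem}\label{thm:main}
  The logic $L_0$ is consistent, finitely axiomatizable, and canonical.
  Every Kripke frame and every neighborhood frame for $L_0$ has at least $\cont$ worlds.
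\end{theorem}
\begin{proof}
  Every chain in $2^{\le\omega}$ has an upper bound,
  so $F_0$ validates (B1)--(B4) and $\Ch$.
  The conditions in Table~\ref{tab:words} are immediate in $F_0$,
  with the empty word witnessing (W3).
  Thus $L_0$ is consistent.
  All its axioms except $\Ch$ are Sahlqvist formulas,
  so $L_0$ is canonical by Lemma~\ref{lem:main}.

  By Lemma~\ref{lem:nbhd}, it remains to consider a Kripke frame for $L_0$. Fix a world $r$ in it.
  We choose worlds $x_s\in U[r]$ for $s\in2^{<\omega}$ by recursion on the length of $s$.
  For the empty word, use (W3) to choose $x_\0$ with $E[x_\0]=\0$.
  Given $x_s$, use (W4) to choose $x_{i^\frown s}$ with $x_{i^\frown s}D_ix_s$.

  If $s$ is a prefix of $s'$, then $x_sEx_{s'}$ fails.
  This is clear when $s$ is empty, and it follows for all $s$ by induction,
  because $x_{i^\frown s}Ex_{i^\frown s'}$ implies $x_sEx_{s'}$ by (W6).
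  In view of (W2), the set $\{x_{\eta\restriction n}\mid n<\omega\}$ is independent
  for each $\eta\in2^\omega$.
  By Lemma~\ref{lem:corr}, some $w_\eta\in U[r]$ avoids this set.
  By (W1), we have $x_{\eta\restriction n}\le w_\eta$ for all $n$.

  Say that a world $w$ \emph{spells} the word $i_1\dots i_n$
  if there is a path $wD_{i_1}v_1D_{i_2}\cdots D_{i_n}v_n$.
  We show by induction on the length of $s$ that every world $w$ with $x_s\le w$ spells $s$.
  Every world spells the empty word.
  If $x_{i^\frown s}\le w$, then (W7) gives $v\in D_i[w]$ with $x_s\le v$.
  So $v$ spells $s$, and $w$ spells $i^\frown s$.

  Thus $w_\eta$ spells every finite prefix of $\eta$.
  By (W5), a world spells at most one word of each length.
  The map $\eta\mapsto w_\eta$ is therefore injective.
\end{proof}

\subsection{Unimodal and tense logics}

We now reduce the number of modalities by a simple variant of
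Thomason's simulation~\cite{Thomason74,KW}.

\begin{theorem}\label{thm:uni}
  \mbox{}
  \begin{enumerate}[(i)]
  \item There are a finitely axiomatizable canonical unimodal logic $L_1$
    and a variable-free formula $\delta$ such that $\neg\delta\notin L_1$,
    but $\neg\delta$ is valid in every Kripke or neighborhood frame for $L_1$
    with fewer than $\cont$ worlds.
  \item There is a consistent, finitely axiomatizable, canonical tense logic $L_2$
    all of whose Kripke and neighborhood frames have at least $\cont$ worlds.
  \end{enumerate}
\end{theorem}
\begin{proof}
  List the diamonds of $L_0$ as $\dia{R_1},\dots,\dia{R_n}$.
  Define unimodal formulas by
  \[
    \delta=\Diamond\Box\bot\wedge\Diamond\Diamond\top,\qquad
    \tau_0=\Box\bot,\qquad \tau_{k+1}=\Diamond\top\wedge\Box\tau_k.
  \]
  For a unimodal algebra $A$, let $A^\dagger$ be the Boolean algebra of the elements below $\delta$,
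  with the operations
  \[
    \dia{R_i}a=\delta\wedge\Diamond(\Diamond\tau_i\wedge\Diamond a).
  \]
  These preserve finite joins.
  For a unimodal frame $G$ with relation $\triangleright$,
  let $G^\dagger$ consist of the worlds satisfying $\delta$,
  where $xR_iy$ holds if $x\triangleright e\triangleright y$ for some $e$ satisfying $\Diamond\tau_i$.
  (We allow $G^\dagger$ to be empty and $A^\dagger$ to be trivial.)
  Clearly $(G^+)^\dagger=(G^\dagger)^+$.

  Define a translation commuting with $\bot$ and $\wedge$ by
  \[
    p^\bullet=\delta\wedge p,\qquad
    (\neg\phi)^\bullet=\delta\wedge\neg\phi^\bullet,\qquad
    (\dia{R_i}\phi)^\bullet=\delta\wedge\Diamond(\Diamond\tau_i\wedge\Diamond\phi^\bullet).
  \]
  Let $L_1$ be axiomatized by the formulas $\delta\to\phi^\bullet$,
  where $\phi$ ranges over the finitely many axioms of $L_0$.
  Then $A$ validates $L_1$ if and only if $A^\dagger$ validates $L_0$.

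  \paragraph*{Canonicity.}
  The map $u\mapsto u\cap A^\dagger$ is a bijection from $\Uf(A)^\dagger$ to $\Uf(A^\dagger)$.
  It clearly preserves each $R_i$.
  Conversely, suppose that the images of $u$ and $v$ are $R_i$-related.
  The set
  \[
    Z=\{\Diamond\tau_i\wedge\Diamond a\mid a\in v\cap A^\dagger\}
  \]
  is directed downward, and $\Diamond c\in u$ for all $c\in Z$.
  If $\Box b\in u$ and $c\in Z$, then $\Diamond(b\wedge c)\in u$, so $b\wedge c\neq0$.
  Hence some ultrafilter $e$ contains $Z\cup\{b\mid\Box b\in u\}$.
  We have $u\triangleright e\triangleright v$ and $\Diamond\tau_i\in e$, so $uR_iv$.
  The bijection is thus an isomorphism, and $(A^\sigma)^\dagger\cong(A^\dagger)^\sigma$.
  Since $L_0$ is canonical, so is $L_1$.

  \paragraph*{Satisfiability of $\delta$.}
  Form a unimodal frame $G_0$ from the worlds of $F_0$, new worlds $d_0,\dots,d_n$,
  and a new world $e_{i,x,y}$ whenever $xR_iy$ in $F_0$.
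  Its relation consists of the pairs
  \[
    d_{k+1}\triangleright d_k,\qquad x\triangleright d_0,\qquad
    x\triangleright e_{i,x,y},\qquad e_{i,x,y}\triangleright y,\qquad e_{i,x,y}\triangleright d_i,
  \]
  where $x$ and $y$ range over $F_0$.
  The only world without a successor is $d_0$,
  and every world other than the $d_k$ has at least two successors.
  By induction, $\tau_k$ is true exactly at $d_k$ for $k\le n$.
  Moreover, $\delta$ is true exactly at the worlds of $F_0$.
  Hence $G_0^\dagger=F_0$, so $G_0$ is a frame for $L_1$ that satisfies $\delta$.

  \paragraph*{The lower bound.}
  Let $A$ be an algebra for $L_1$ on a powerset $\power(W)$,
  and suppose that the value $W'\subseteq W$ of $\delta$ is nonempty.
  Then $A^\dagger$ is an algebra for $L_0$ on $\power(W')$.
  By Theorem~\ref{thm:main}, $|W'|\ge\cont$. This proves (i).

  For (ii), write $\nabla\phi$ for $\phi\vee\Diamond\phi\vee\Diamond^-\phi$.
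  Let $L_2$ be the tense logic axiomatized by the axioms of $L_1$ and $\nabla^{n+1}\delta$.
  The added axioms are Sahlqvist or variable-free, so $L_2$ is canonical.
  It is valid in $G_0$ expanded by the converse relation,
  since each world of $G_0$ is joined to $F_0$ by an undirected path of length at most $n+1$.
  In any Kripke or neighborhood frame for $L_2$, the axiom $\nabla^{n+1}\delta$
  forces $\delta$ to be true somewhere, so (i) applies.
\end{proof}

\subsection{Extensions of S4 and intermediate logics}

The simulation above does not produce transitive frames.
Instead, we code the tree into a poset, regard $U$, $\le$, $E$, and $S$ as auxiliary relations on it,
and discard their modalities at the end.
The nodes of the tree will be named with the help of an infinite descending ladder,
a device familiar from incompleteness proofs such as \cite{Fine74}.

\begin{definition}
  Fix an injection $s\mapsto\#s$ from $2^{<\omega}$ to $\omega$.
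  The poset $(Q,\sqsubseteq)$ has the points listed in Table~\ref{tab:poset}.
  We read $x\sqsubseteq y$ as ``$x$ sees $y$'';
  it is the reflexive and transitive closure of the relation given in the table.
  Its maximal points are $m_0,\dots,m_6$, and we also write $t_{0,i}$ for $m_i$ when $i<3$.

  We expand $Q$ by relations $U$, $\le$, $E$, and $S$ as in Example~\ref{exa:general}.
  Here $T=\{x_s\mid s\in2^{<\omega}\}$ carries the prefix order,
  $I_{w_\eta}=\{x_{\eta\restriction n}\mid n<\omega\}$, and $I_v=\0$ for all other points $v$.
  The diamond $\Diamond$ is interpreted by $\sqsubseteq$.
\end{definition}

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{llll}\toprule
    Point & Indices & Sees & Color\\\midrule
    $m_i$ & $i<7$ & & $\{i\}$\\
    $t_{n+1,i}$ & $n<\omega$, $i<3$ & $t_{n,j}$ for $j<3$, $j\neq i$
      & $\{0,1,2\}\setminus\{i\}$ if $n=0$\\
    & & & $\{0,1,2\}$ if $n>0$\\
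    $x_s$ & $s\in2^{<\omega}$ & $m_3$, $t_{\#s,0}$, $t_{\#s,1}$, $t_{\#s,2}$ & $N=\{0,1,2,3\}$\\
    $y_s$ & $s\in2^{<\omega}$ & $m_4$, $x_s$ & $N4=N\cup\{4\}$\\
    $z_s$ & $s\in2^{<\omega}$ & $m_5$, $x_s$ & $N5=N\cup\{5\}$\\
    $e_{s,s'}$ & $s,s'$ incomparable & $y_s$, $z_{s'}$ & $N45=N\cup\{4,5\}$\\
    $w_\eta$ & $\eta\in2^\omega$ & $m_6$, and $x_s$ for $s\not\subseteq\eta$ & $N6=N\cup\{6\}$\\
    $o$ & & every point & $\{0,\dots,6\}$\\\bottomrule
  \end{tabular}
  \caption{The poset $Q$}
  \label{tab:poset}
\end{table}

By Example~\ref{exa:general}, the frame $Q$ validates (B1)--(B4) and $\Ch$.
Let $\mathcal K$ be the class of frames elementarily equivalent to $Q$ with its five relations.
Each $G\in\mathcal K$ is a poset under $\sqsubseteq$ with exactly seven maximal points,
and every point of $G$ sees one of them.
Relative to an enumeration $\bar k=(k_0,\dots,k_6)$ of these points,
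the \emph{color} of $v\in G$ is $\{i\mid v\sqsubseteq k_i\}$.
Table~\ref{tab:poset} shows the colors in $Q$ relative to $\bar m$.
Let $\mathcal H$ be the set of colors occurring there.
We call $\bar k$ \emph{good} if every member of $\mathcal H$ is the color of some point relative to $\bar k$.

\begin{lemma}\label{lem:good}
  If $G\in\mathcal K$ and $\bar k$ is a good enumeration in $G$,
  then $(G,\bar k)$ and $(Q,\bar m)$ are elementarily equivalent.
\end{lemma}
\begin{proof}
  Suppose first that $G=Q$, and write $k_i=m_{\pi(i)}$.
  Goodness means that the permutation $\pi$ maps $\mathcal H$ into itself.
  The only members of $\mathcal H$ of sizes $3$, $4$, and $6$ are $\{0,1,2\}$, $N$, and $N45$.
  So $\pi$ fixes $3$ and $6$ and preserves the sets $\{0,1,2\}$ and $\{4,5\}$.
  Every such permutation is induced by an automorphism of $Q$.
  Indeed, we may permute the second indices of all the $t_{n,i}$ simultaneously,
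  and we may exchange $m_4$, $y_s$, $e_{s,s'}$ with $m_5$, $z_s$, $e_{s',s}$, respectively.
  These maps preserve $\sqsubseteq$.
  They fix every $x_s$ and $w_\eta$, so they preserve the other four relations too.

  Thus every first-order formula true of $\bar m$ in $Q$ is true of all good enumerations in $Q$.
  As goodness is first-order, the formula is true of all good enumerations in any $G\in\mathcal K$.
\end{proof}

We next describe the colors and the points $x_s$ by boxed formulas
in the variables $q_0,\dots,q_6$:
\begin{align*}
  \mu_i&=\Box q_i\wedge\bigwedge_{j\neq i}\Box\neg\Box q_j, &
  \gamma_C&=\bigwedge_{i\in C}\Diamond\mu_i\wedge\bigwedge_{i\notin C}\neg\Diamond\mu_i
  &&(i,j<7),\\
  \theta_{0,i}&=\Diamond\mu_i, &
  \theta_{n+1,i}&=\Diamond\Bigl(\neg\theta_{n,i}\wedge\bigwedge_{j\neq i}\theta_{n,j}\Bigr)
  &&(i,j<3),\\
  \alpha&=\bigwedge_{C\in\mathcal H}\Diamond\gamma_C, &
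  \nu_s&=\gamma_N\wedge\theta_{\#s,0}\wedge\neg\theta_{\#s+1,0}.
\end{align*}
With a further variable $p$, put $\xi=\gamma_N\wedge\neg\Box p$. We abbreviate
\[
  \varepsilon(\phi,\psi)=\Diamond\bigl(\gamma_{N45}\wedge
  \Diamond(\gamma_{N4}\wedge\Diamond\phi)\wedge\Diamond(\gamma_{N5}\wedge\Diamond\psi)\bigr).
\]

\begin{lemma}\label{lem:theorems}
  Let $\Lambda$ be obtained by adding $\Ch$ to the logic determined by $\mathcal K$.
  Then $\neg\alpha\notin\Lambda$, and $\Lambda$ contains the boxed formulas
  \begin{align}
    &\alpha\to\neg\varepsilon(\nu_s,\nu_{s'})
      &&\text{for comparable $s,s'$},\label{eq:I}\\
    &\alpha\to\Box(\gamma_{N6}\to\Diamond\nu_s\vee\Diamond\nu_{s'})
      &&\text{for incomparable $s,s'$},\label{eq:II}\\
    &\alpha\wedge\neg\varepsilon(\xi,\xi)\to\Diamond(\gamma_{N6}\wedge\neg\Diamond\xi).\label{eq:III}
  \end{align}
\end{lemma}
\begin{proof}
  Consider first the valuation on $Q$ that makes $q_i$ true at $m_i$ alone.
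  Then $\gamma_C$ is true exactly at the points of color $C$, so $\alpha$ is true at $o$.
  Since $Q$ validates $\Lambda$, we have $\neg\alpha\notin\Lambda$.

  Call $\{t_{n,0},t_{n,1},t_{n,2}\}$ the \emph{$n$-th level}.
  A point outside the levels $n$ and $n+1$ sees either all or none of the $n$-th level,
  and a point of the $n$-th level sees just one of its points.
  So $t_{n+1,i}$ is the only point that sees all of the $n$-th level except $t_{n,i}$.
  By induction, $\theta_{n,i}$ is true exactly at the points that see $t_{n,i}$.
  As $x_s$ sees just the levels up to $\#s$, the formula $\nu_s$ is true exactly at $x_s$.
  It follows that (\ref{eq:I}) and (\ref{eq:II}) are true everywhere in this model:
  the point $e_{s,s'}$ exists only for incomparable words,
  and two incomparable words are not both prefixes of one $\eta$.

  Now take any model on a frame $G\in\mathcal K$ and a point $v$ at which $\alpha$ is true.
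  The truth sets of $\mu_0,\dots,\mu_6$ are pairwise disjoint upsets,
  and they are nonempty because $\alpha$ is true at $v$.
  Each therefore contains exactly one of the seven maximal points, say $k_i$.
  Since every point sees a maximal point, $\Diamond\mu_i$ is true exactly at the points that see $k_i$.
  Hence $\gamma_C$ defines the color $C$ relative to $\bar k$, and $\bar k$ is good.

  In (\ref{eq:I}) and (\ref{eq:II}), variables occur only inside the formulas $\Diamond\mu_i$.
  The truth of either formula throughout the model is thus a first-order statement about $(G,\bar k)$.
  We verified the same statement for $(Q,\bar m)$, so it holds by Lemma~\ref{lem:good}.
  Hence (\ref{eq:I}) and (\ref{eq:II}) are valid in $\mathcal K$.

  The following first-order statements also pass from $(Q,\bar m)$ to $(G,\bar k)$.
  \begin{enumerate}[(a)]
  \item The relation $U$ is universal, and a point of color $\{0,\dots,6\}$ sees every point.
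  \item If $x$ and $x'$ have color $N$ and $xEx'$, then there are points $e$, $y$, $z$
    of colors $N45$, $N4$, $N5$, respectively, with $e\sqsubseteq y\sqsubseteq x$
    and $e\sqsubseteq z\sqsubseteq x'$.
  \item If $wSx$ fails, then $w$ has color $N6$ and does not see $x$.
  \end{enumerate}
  Suppose that $\neg\varepsilon(\xi,\xi)$ and the instance $\Ch(\xi)$ are also true at $v$,
  and let $X$ be the truth set of $\xi$.
  Since $v$ has color $\{0,\dots,6\}$, it sees every point by (a).
  So $X$ is independent by (b), and $\Ch(\xi)$ gives a point $w$ that avoids $X$.
  If $X\neq\0$, then $w$ satisfies $\gamma_{N6}\wedge\neg\Diamond\xi$ by (c).
  If $X=\0$, then any point of color $N6$ does.
  Thus the implication from $\Ch(\xi)$ to (\ref{eq:III}) is valid in $\mathcal K$,
  and (\ref{eq:III}) belongs to $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:large}
  A preorder that validates (\ref{eq:I})--(\ref{eq:III})
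  and in which $\alpha$ is satisfiable has at least $\cont$ points.
\end{lemma}
\begin{proof}
  Fix a valuation of $q_0,\dots,q_6$ and a point $v$ satisfying $\alpha$.
  Given $\eta\in2^\omega$, make $p$ false exactly at the points
  that satisfy $\nu_{\eta\restriction n}$ for some $n$.
  Then a point satisfies $\Diamond\xi$ if and only if
  it satisfies $\Diamond\nu_{\eta\restriction n}$ for some $n$.
  The ``only if'' direction follows from transitivity.
  For the other direction, a point satisfying $\nu_{\eta\restriction n}$
  satisfies $\gamma_N$ and, by reflexivity, $\neg\Box p$.

  If $\varepsilon(\xi,\xi)$ were true at $v$, then so would be
  $\varepsilon(\nu_{\eta\restriction n},\nu_{\eta\restriction n'})$ for some $n$ and $n'$,
  contrary to (\ref{eq:I}).
  By (\ref{eq:III}), the point $v$ therefore sees a point $v_\eta$
  satisfying $\gamma_{N6}$ and $\neg\Diamond\nu_{\eta\restriction n}$ for all $n$.
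  These formulas do not involve $p$.
  Distinct members of $2^\omega$ have incomparable finite prefixes,
  so the points $v_\eta$ are pairwise distinct by (\ref{eq:II}).
\end{proof}

\begin{theorem}\label{thm:int}
  There are a canonical logic $M\supseteq\mathbf{S4}$ and a canonical intermediate logic $J$,
  each of which has a non-theorem that is valid in all of its Kripke frames
  with fewer than $\cont$ worlds.
\end{theorem}
\begin{proof}
  The logic determined by $\mathcal K$ contains (B1)--(B4)
  and is canonical by Proposition~\ref{prop:fine}.
  By Lemma~\ref{lem:main}, the logic $\Lambda$ is canonical.
  Let $M$ be its $\Diamond$-fragment, which extends $\mathbf{S4}$, and let $J=\rho M$.
  Both are canonical by Lemma~\ref{lem:fragment}.
  By Lemmas~\ref{lem:theorems} and \ref{lem:large}, the formula $\neg\alpha$ is as required for $M$.

  For $J$, take the formula $(\neg\alpha)^\circ$ given by Lemma~\ref{lem:boxed}.
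  It is not in $J$, since $\Box\neg\alpha\notin M$.
  If $\psi$ is a boxed member of $M$, then $\psi^\circ\in J$,
  so every frame for $J$ validates $\Box\psi$ and hence $\psi$.
  In particular, every frame for $J$ validates (\ref{eq:I})--(\ref{eq:III}).
  If such a frame refutes $(\neg\alpha)^\circ$, then $\alpha$ is satisfiable in it,
  and Lemma~\ref{lem:large} applies.
\end{proof}

A canonical logic is determined by its canonical frame over countably many variables.
Each of $L_0$, $L_1$, $L_2$, $M$, and $J$ therefore has Kuznetsov index exactly $\cont$.
The use of the L\"owenheim-Skolem theorem in the next corollary
goes back to van Benthem~\cite{vB75}.

\begin{corollary}\label{cor:LS}
  Let $\mathcal C$ be the class of frames that are reducts of models
  of a fixed sentence of $\mathcal L_{\omega_1\omega}$, possibly with additional symbols.
  Then $\mathcal C$ determines none of $L_0$, $L_1$, $L_2$, $M$, and $J$,
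  and no consistent extension of $L_0$ or $L_2$.
  In particular, none of these logics is elementarily determined.
\end{corollary}
\begin{proof}
  Suppose that a formula fails in a member of $\mathcal C$.
  Add predicates for the refuting valuation, and express the failure by a first-order sentence.
  The downward L\"owenheim-Skolem theorem for $\mathcal L_{\omega_1\omega}$
  then gives a countable member of $\mathcal C$ in which the formula fails.
  So the logic determined by $\mathcal C$ has the countable frame property,
  which the listed logics lack.
\end{proof}

\subsection{Cardinal characteristics of the continuum}

One might expect that a canonical logic with no countable frame
has no frame smaller than the continuum.
We show that this is not provable in ZFC.

\begin{definition}
  Let $T$ be a countable poset, and give $\power(T)$ the product topology.
  A family of downsets of $T$ \emph{covers chains}
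  if every chain of $T$ is contained in one of its members.
  For such a family $\mathcal F$, let $\cov(\mathcal F)$ be the least size of a subfamily that covers chains.
\end{definition}

\begin{theorem}\label{thm:cov}
  Let $\mathcal F$ be a closed family of downsets of a countable poset $T$.
  Suppose that $\mathcal F$ covers chains and that $\cov(\mathcal F)$ is infinite.
  Then there is a consistent canonical logic whose smallest Kripke frame
  has exactly $\cov(\mathcal F)$ worlds.
\end{theorem}
\begin{proof}
  Choose a subfamily $\mathcal F_0$ of size $\cov(\mathcal F)$ that covers chains.
  Apply Example~\ref{exa:general} to the disjoint union $W=T\sqcup\mathcal F_0$,
  with $I_w=w$ for $w\in\mathcal F_0$ and $I_w=\0$ for $w\in T$.
  The poset $T$ must be infinite; enumerate it without repetition as $s_0,s_1,\dots$.
  Add a relation $P$ consisting of the pairs $(s_{k+1},s_k)$
  and the pairs $(w,w)$ for $w\in\mathcal F_0$.
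  Call the resulting frame $F$.
  For $s=s_k$, the variable-free formula $\lambda_s=\dia P^k\bx P\bot$ is true in $F$ at $s$ alone.

  Let $L$ be axiomatized by (B1)--(B4), $\Ch$, and all variable-free formulas valid in $F$.
  It is canonical by Proposition~\ref{prop:standard}(\ref{it:sahl}) and Lemma~\ref{lem:main},
  and $F$ is a frame for it of size $\cov(\mathcal F)$.

  Let $G$ be any frame for $L$. For $w\in G$, put
  \[
    T_w=\{s\in T\mid \bx S\neg\lambda_s\text{ is true at }w\}.
  \]
  When $G=F$, this set is $I_w$.
  In general, $T_w$ belongs to the closed set $\mathcal F\cup\{\0\}$.
  Otherwise, some finite conjunction of formulas $\bx S\neg\lambda_s$ and their negations
  would be true at $w$ but nowhere in $F$, and its negation would be an axiom of $L$.

  Let $C$ be a nonempty chain of $T$.
  For $s,s'\in C$, the formula $\lambda_s\to\bx E\neg\lambda_{s'}$ is an axiom of $L$.
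  So the set of worlds of $G$ satisfying $\lambda_s$ for some $s\in C$ is independent.
  By Lemma~\ref{lem:corr}, some $w$ avoids it, which means that $C\subseteq T_w$.
  Thus the nonempty sets $T_w$ form a subfamily of $\mathcal F$ that covers chains,
  and $|G|\ge\cov(\mathcal F)$.
\end{proof}

\begin{example}
  Let $0<g(n)<f(n)\le\omega$ for all $n<\omega$.
  A \emph{slalom} is a sequence $B$ of sets $B(n)\subseteq f(n)$ with $|B(n)|\le g(n)$.
  Let $c(f,g)$ be the least number of slaloms $B$ whose products $\prod_nB(n)$ cover $\prod_nf(n)$.
  It is uncountable by diagonalization.
  Let $T$ be the tree of finite initial segments of members of $\prod_nf(n)$.
  The slaloms form a compact space, and the map
  \[
    B\mapsto\{s\in T\mid s(n)\in B(n)\text{ for all }n<|s|\}
  \]
  is continuous.
  Its range $\mathcal F$ is therefore closed, and $\cov(\mathcal F)=c(f,g)$.
  By Theorem~\ref{thm:cov}, each $c(f,g)$ is the least size of a frame for a canonical logic.

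  For $f(n)=\omega$ and $g(n)=n+1$, this cardinal is the cofinality of the ideal of Lebesgue null sets,
  by a theorem of Bartoszy\'nski (see \cite[\S~5]{Blass}).
  Goldstern and Shelah~\cite{GS} showed that the cardinals $c(f,g)$
  can consistently take uncountably many different values,
  and Kellner~\cite{Kellner} showed that they can take $\cont$ different values.
  Hence it is consistent with ZFC that $\cont$ different cardinals
  occur as least sizes of frames for canonical logics.
\end{example}

\section{Open questions}\label{sec:open}

The logics of Theorem~\ref{thm:int} are obtained by discarding modalities,
and our proof gives no finite axiomatization of them.
We do not know whether every finitely axiomatizable canonical intermediate logic,
or every such extension of $\mathbf{S4}$, has the countable frame property.

Theorem~\ref{thm:cov} controls the size of the smallest frame for a logic,
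which is only a lower bound for its Kuznetsov index.
It would be interesting to know which cardinals strictly between $\aleph_0$ and $\cont$
can be Kuznetsov indices of canonical logics.
A related question is whether ZFC proves the existence of a canonical logic
whose smallest frame has exactly $\aleph_1$ worlds.

\end{document}
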